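\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\up}{^{\uparrow}}

\begin{document}
\title[Piles of Cubes and Sorting]{Piles of Cubes, Monotone Path Polytopes and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Athanasiadis identifies the monotone path polytope of a lifted pile of cubes with a truncated zonotope, which comes from a deformation of the braid arrangement. We give a short proof. Given a linear functional which increases upward, sorting the edge vectors of the pile produces a single point which minimizes the functional on both polytopes. This matches their lower parts, and a vertical projection accounts for the truncation. The argument also shows exactly how tall the zonotope has to be.
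\end{abstract}

\maketitle

\section{Introduction}

Monotone path polytopes are the fiber polytopes of Billera and Sturmfels \cite{BS} whose base is a segment. Suppose that a linear functional $\pi$ maps a polytope $P$ onto $[0,n]$, where $n>0$. A \textit{section} is a continuous map $\gamma : [0,n] \to P$ with $\pi(\gamma(t))=t$ for all $t$. The averages of all sections,
\begin{equation}
\Pi(P,\pi) = \left\{ \frac{1}{n} \int_0^n \gamma(t)\,{\rm d}t \ \Big| \ \text{$\gamma$ is a section} \right\},
\label{def}
\end{equation}
form a polytope \cite{BS} \cite[Ch.\ 9]{Zi}, the \textit{monotone path polytope} of $P$ and $\pi$. We need nothing else from the general theory.

The model example is the unit cube, with $\pi$ the sum of the coordinates. Its monotone path polytope is a permutahedron \cite[Example 5.4]{BS}, a zonotope polar to the braid arrangement. Athanasiadis \cite{Ath} extended this example to the arrangements $\A_d(\lambda)$ in $\R^d$ with hyperplanes
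\begin{equation}
x_i + k = x_j + l \qquad (1 \le i<j \le d,\ \ 0 \le k<\lambda_i,\ \ 0 \le l<\lambda_j),
\label{arr}
\end{equation}
where $\lambda=(\lambda_1,\ldots,\lambda_d)$ is a sequence of positive integers. These include the extended Catalan arrangements. His main theorem replaces the cube by a lifted pile of cubes and identifies the monotone path polytope with a truncation of an explicit zonotope.

The proof in \cite[\S 3]{Ath}, the only one known to us, starts from the Billera--Sturmfels description of the vertices of $\Pi(P,\pi)$ by monotone edge paths. It separates the lower paths from the upper ones and computes how the average of a lower path changes when two consecutive steps are exchanged. The reader is left to deduce that these averages lie in the zonotope and include all its lower vertices. The upper paths are then analyzed to locate the top facet.

Our purpose is to give a simpler proof, with every step written out. We minimize a linear functional on both polytopes and find that one formula, equation (\ref{key}) below, answers both problems. The argument does not use the vertex description, the faces or edge paths of the pile, exchanges of steps or any genericity assumption.

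The ingredients have precedents. Sorting the steps of a path by slope is the greedy algorithm. It appears in \cite[Prop.\ 4.1]{Ath}, where it serves to recognize coherent paths, and in the work of Black and Sanyal \cite{BlS} on polymatroids. Up to translation, our auxiliary zonotope $Y$ is a sweep polytope in the sense of Padrol and Philippe \cite{PP}. Sweep polytopes are known to be monotone path polytopes of zonotopes; see \cite[Lemma 2.3 and Thm.\ 4.1]{BS}, \cite[\S 5]{Ed} and \cite{PP}. A lifted pile of cubes is in general not a zonotope, and we use none of these results. Our contribution is the direct comparison of minima, together with a vertical projection which replaces the study of the upper paths.

Section 2 fixes notation and states the results. Section 3 contains the entire proof of the main theorem. In Section 4 we recover the combinatorial consequences drawn in \cite{Ath}. Section 5 consists of remarks, among them the exact meaning of ``sufficiently large'' in the main theorem.

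\section{Definitions and results}

Let $e_1,\ldots,e_{d+1}$ be the standard basis of $\R^{d+1}$ and think of $e=e_{d+1}$ as pointing up. The \textit{lower part} of a polytope $X \subseteq \R^{d+1}$ consists of the lowest point of $X$ on each vertical line which meets $X$. It is the union of the \textit{lower faces}, those on which some linear functional $c$ with $c(e)>0$ is minimized. The \textit{upper part} is defined symmetrically. We write
\[ X\up = \{ x+te \ | \ x \in X,\ t \ge 0 \}. \]
An \textit{upper truncation} of $X$ is its intersection with a closed halfspace which contains the lower part of $X$ and whose interior misses the upper part.

Fix positive integers $\lambda_1,\ldots,\lambda_d$ with sum $n$ and let $B=[0,\lambda_1] \times \cdots \times [0,\lambda_d]$. The \textit{lift} of a lattice point $m \in B$ is $\widetilde m = (m,\, m_1^2+\cdots+m_d^2)$. The \textit{lifted pile of cubes} $P=\widetilde{\mathcal P}_{d+1}(\lambda)$ is the convex hull of these lifts \cite[Example 5.4]{Zi}. Put
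\[ \pi(x)=x_1+\cdots+x_d, \qquad h(x)=x_{d+1}-\lambda_1x_1-\cdots-\lambda_dx_d. \]
Then $\pi(P)=[0,n]$. Let $\Pi=\Pi_d(\lambda)$ be the polytope (\ref{def}) and let $H^-$ be the halfspace $h \le 0$. The main theorem is the following.

\begin{theorem}[{\cite[Thm.\ 2.1]{Ath}}]
\label{main}
For $s \ge 0$ let
\[ Z_d(\lambda) = [0,se] + \sum_{1 \le i<j \le d} \ \sum_{k=0}^{\lambda_i-1} \sum_{l=0}^{\lambda_j-1} \, [0,\ e_j-e_i+(2l-2k)\,e]. \]
If $s$ is sufficiently large, then $\Pi_d(\lambda)$ is the upper truncation $K \cap H^-$ of a translate $K$ of $\frac1n Z_d(\lambda)$.
\end{theorem}

\begin{corollary}[{\cite[Cor.\ 2.2]{Ath}}]
\label{faces}
There is an inclusion-reversing bijection from the lower faces of $\Pi_d(\lambda)$ to the faces of $\A_d(\lambda)$. It takes lower vertices to regions.
\end{corollary}

A \textit{$\lambda$-permutation} is a word $w=w_1 \cdots w_n$ in which each letter $i$ occurs $\lambda_i$ times. It encodes the lattice path in $B$ which starts at the origin and whose $r$th step increases coordinate $w_r$ by one. Joining the lifts of the successive points of this path gives a section $\gamma^w$. This section is \textit{coherent} if, for some generic linear functional $c$ and all $t$, the point $\gamma^w(t)$ minimizes $c$ on the fiber $P \cap \pi^{-1}(t)$. An \textit{arc} of $w$ is a pair of positions $(q,r)$, with $q<r$, which hold consecutive occurrences of one letter. We call $w$ \textit{non-nesting} if it has no two arcs $(q,r)$ and $(q',r')$ with $q<q'<r'<r$.

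\begin{theorem}[{\cite[Thm.\ 2.3]{Ath}}]
\label{count}
The coherent sections $\gamma^w$ are those for which $w$ is non-nesting. They are in bijection with the regions of $\A_d(\lambda)$, and there are $n!/(n-d+1)!$ of them.
\end{theorem}

\section{Proof of the main theorem}

\noindent
\textit{Proof of Theorem \ref{main}}: Let $V$ be the set of the $n$ vectors
\[ v_{ik}=e_i+(2k+1)\,e \qquad (1 \le i \le d,\ \ 0 \le k<\lambda_i). \]
We have $\pi=1$ on $V$. Since the first $m_i$ odd numbers add up to $m_i^2$, the lift $\widetilde m$ is the sum of those $v_{ik}$ with $k<m_i$. We compare $n\Pi$ with the zonotope
\[ Y=\frac12 \sum_{v \in V} v \ + \sum_{\{u,v\} \subseteq V,\ u \ne v} [u,v]. \]
For $i<j$ the segment $[v_{ik},v_{jl}]$ is a translate of $[0,\,e_j-e_i+(2l-2k)e]$, and for $i=j$ it is vertical. Hence $Y\up=b+Z_d(\lambda)\up$ for a vector $b$ which does not depend on $s$. Set $K=\frac1n(b+Z_d(\lambda))$.

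\medskip
\textit{The lower part.} Let $c$ be a linear functional with $c(e)>0$. List $V$ as $u_1,\ldots,u_n$ so that $c(u_1) \le \cdots \le c(u_n)$, and put $p_r=u_1+\cdots+u_r$, with $p_0=0$. As $c(v_{ik})$ increases strictly with $k$, every $p_r$ is a lift. So the polygonal path $\gamma$ with $\gamma(r)=p_r$ is a section.

The functional $c-c(u_r)\pi$ is nonpositive on $u_1,\ldots,u_r$ and nonnegative on $u_r,\ldots,u_n$. Among all sums of subsets of $V$ it is therefore smallest at $p_{r-1}$ and $p_r$. Since $P$ is a convex hull of such sums, the functional attains its minimum over $P$ all along $[p_{r-1},p_r]$. Thus $\gamma(t)$ minimizes $c$ on the fiber $P \cap \pi^{-1}(t)$ for every $t$, and $c$ attains its minimum over $n\Pi$ at
\begin{equation}
\int_0^n \gamma(t)\,{\rm d}t \ = \ \sum_{r=1}^n \Big( p_{r-1}+\frac{u_r}{2} \Big) \ = \ \frac12 \sum_{r=1}^n u_r + \sum_{q<r} u_q .
\label{key}
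\end{equation}
The right hand side is the point of $Y$ obtained by choosing from each segment $[u_q,u_r]$ an endpoint at which $c$ is smallest. So the same point minimizes $c$ over $Y$.

For any polytope $X$, the minima of the functionals with $c(e)>0$ determine $X\up$. Indeed, if $x \notin X\up$, then separation gives a functional with $c(e) \ge 0$ and $c(x)<\min_X c$, and a small perturbation makes $c(e)>0$. We conclude that $(n\Pi)\up=Y\up$, that is,
\begin{equation}
\Pi\up=K\up .
\label{low}
\end{equation}

\textit{The truncation.} We have $h(\widetilde m)=\sum_i m_i(m_i-\lambda_i) \le 0$, with equality at the corners of $B$. So $P$ lies in $H^-$, and it contains the part of the hyperplane $h=0$ above $B$. The vertical projection $\varphi(x)=x-h(x)e$ onto this hyperplane therefore maps $P$ into $P$. Being linear and preserving $\pi$, it maps sections to sections and $\Pi$ into $\Pi$. Hence $\Pi$ lies in $H^-$ and contains, with each point $x$, the whole segment $[x,\varphi(x)]$. This says that
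\begin{equation}
\Pi=\Pi\up \cap H^- .
\label{cut}
\end{equation}

Increasing $s$ translates the upper part of $K$ upward, so $h \ge 0$ on it once $s$ is large. Then $h>0$ on $K\up \setminus K$, and (\ref{low}) and (\ref{cut}) give
\[ K \cap H^- = K\up \cap H^- = \Pi\up \cap H^- = \Pi . \]
By (\ref{low}) the lower part of $K$ is that of $\Pi$, so it lies in $H^-$. Thus $\Pi$ is an upper truncation of $K$. \qed

\section{Coherent paths and their number}

The arguments of this section follow ideas in \cite[\S\S 4--5]{Ath} and are included for completeness. Up to a positive factor, each linear functional with $c(e)>0$ equals
\[ c_a(x)=a_1x_1+\cdots+a_dx_d+\tfrac12 x_{d+1} \]
for a unique $a \in \R^d$. Note that $c_a(v_{ik})=a_i+k+\frac12$.

\medskip
\noindent
\textit{Proof of Corollary \ref{faces}}: By (\ref{low}), the polytopes $\Pi$ and $K$ have the same lower faces. The face of $K$ which minimizes $c_a$ is the sum of the corresponding faces of its summands. It therefore determines, and is determined by, the signs of the numbers $c_a(v_{jl}-v_{ik})=(a_j+l)-(a_i+k)$ for $i<j$. The same signs specify the face of $\A_d(\lambda)$ whose relative interior contains $a$. Replacing nonzero signs by zeros enlarges the first face and shrinks the second. \qed

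\medskip
\noindent
\textit{Proof of Theorem \ref{count}}: Suppose that $\gamma^w$ is coherent by means of $c$. Then $c \circ \gamma^w$ is convex, so $c$ increases along the steps of $\gamma^w$, strictly by genericity. If some $\lambda_i \ge 2$, this forces $c(e)>0$. Otherwise $h$ vanishes on $P$, and we can arrange $c(e)>0$ by adding a multiple of $h$ to $c$. Conversely, if some $c_a$ increases strictly along the steps, then so does a generic functional near it, and $\gamma^w$ is coherent by Section 3.

The coherent sections thus correspond to the possible strict orderings of the $n$ numbers $a_i+k$, that is, to the regions of (\ref{arr}). Moreover, $\gamma^w$ is coherent if and only if the system
\[ y_1<\cdots<y_n, \qquad y_r=y_q+1 \ \text{ for every arc $(q,r)$ of $w$} \]
has a solution. Two nested arcs clearly make this impossible. If $w$ is non-nesting, choose $y_1,y_2,\ldots$ in turn, maintaining $y_r<y_{q'}+1$ for all arcs $(q',r')$ with $q' \le r<r'$. When an arc $(q,r)$ ends at $r$, take $y_r=y_q+1$. This exceeds $y_{r-1}$ and maintains the condition, because each of the arcs in question has $q'>q$. When no arc ends at $r$, take $y_r$ slightly larger than $y_{r-1}$.

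To count the non-nesting words, place the letters $1,\ldots,d$ at distinct positions among $1,\ldots,n+1$. Put $z_r=\lambda_i-1$ if $i$ is placed at $r$, and $z_r=-1$ if $r$ is empty, so that $z_1+\cdots+z_{n+1}=-1$. Call the placement \textit{good} if $z_1+\cdots+z_r \ge 0$ for all $r \le n$. In that case position $n+1$ is empty.

The first occurrences of the letters in a $\lambda$-permutation form a good placement, since $z_1+\cdots+z_r$ counts the copies still to come of the letters begun by position $r$. Conversely, a good placement arises in this way from exactly one non-nesting word. Indeed, fill the empty positions $r \le n$ from left to right. At each of them some letter is begun and unfinished, and nesting is avoided precisely when we always write the one among these whose latest occurrence is earliest.

The cycle lemma \cite{DM} states that a sequence of integers with sum $-1$ has exactly one cyclic shift whose proper partial sums are all nonnegative. So exactly one of the $n+1$ rotations of each placement is good. There are $(n+1)!/(n-d+1)!$ placements, and the formula follows. \qed

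\section{Remarks}

1. Formula (\ref{key}) also gives the exact range of $s$ in Theorem \ref{main}.

\begin{proposition}
The polytope $\Pi$ is the upper truncation $K \cap H^-$ if and only if $s \ge \sum_{i=1}^d \binom{\lambda_i+1}{3}$.
\end{proposition}

\begin{proof}
Let $K_0$ be the polytope $K$ for $s=0$, and let $D$ be its image in $\R^d$ when the last coordinate is dropped. By Section 3, the condition to be met is that $h \ge -s/n$ on the upper part of $K_0$. The value of $h$ on this upper part is a concave function on $D$, so it is smallest above a vertex of $D$.

Take any vertex of $D$ and a functional $c$, with $c(e)=0$, whose minimum on $D$ is attained only there. The numbers $c(e_1),\ldots,c(e_d)$ are distinct, so $c$ is nonzero on every generator of $K_0$. Hence $c$ has a unique minimizer $y$ on $K_0$, which is the only point of $K_0$ above the vertex. Perturb $c$ slightly so that $c(e)>0$. The minimizer is still $y$, so $ny$ is the point (\ref{key}), and the sorted path $\gamma$ finishes each coordinate before it starts another. While coordinate $i$ is moving, $h$ takes the values $k(k-\lambda_i)$, for $0 \le k \le \lambda_i$, at the successive lifts on $\gamma$. Therefore
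\[ n\,h(y)=-\sum_{i=1}^d \sum_{k=0}^{\lambda_i} k(\lambda_i-k)=-\sum_{i=1}^d \binom{\lambda_i+1}{3}, \]
whichever vertex was taken.
\end{proof}

2. The lifting function may be replaced by $f_1(x_1)+\cdots+f_d(x_d)$, where each $f_i$ is strictly convex and $f_i(0)=0$. Put $v_{ik}=e_i+(f_i(k+1)-f_i(k))\,e$ and $h(x)=x_{d+1}-\sum_i f_i(\lambda_i)x_i/\lambda_i$, and take the vectors $v_{jl}-v_{ik}$ with $i<j$ as the nonvertical generators of the zonotope. Convexity gives $h \le 0$ on $P$, with equality at the lifted corners, and the rest of Section 3 is unchanged.

\medskip
3. One need not even know in advance that $\Pi$ is a polytope. It is convex by (\ref{def}), and separation applied to $Y$ alone gives $n\Pi \subseteq Y\up$. Every vertex of $Y\up$ is the unique minimizer of some $c$ with $c(e)>0$, so it has the form (\ref{key}) and lies in $n\Pi$. This proves (\ref{low}), and the remaining steps use only the convexity of $\Pi$.

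\end{document}
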